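\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{eco}{Algorithm (ECO)}

\newcommand{\MECO}{\mathrm{MECO}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\HH}{\mathcal{H}}

\title{A short proof of exact cluster recovery from maxima of a weakly dependent random process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Boulin, Di Bernardino, Lalo\"e and Toulemonde that the ECO algorithm recovers the clusters of an Asymptotic Independent block (AI-block) model in growing dimension. The original proof controls the marginal empirical distribution functions uniformly, by chaining and a bounded differences inequality for mixing sequences. We show that their $L^1$ error is enough, even when block maxima are tied. The estimation error is then dominated by a mixture of deviations of ordinary sample means, and Jensen's inequality finishes the argument. The constants are explicit, and the mixing coefficients need only be summable.
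\end{abstract}

\noindent\textbf{Keywords:} Asymptotic independence, Block maxima, Exact recovery, Madogram, Variable clustering.

\section{Introduction}

\paragraph{Motivation} When many variables are monitored over time, one often wants to know which of them reach extreme levels together. The AI-block models of \citet{BDLT} make this question precise: the components of a stationary process fall into groups whose maxima are independent in the limit. Their algorithm, ECO, is adapted from the work of \citet{Bunea} on covariance-based clustering. It thresholds extremal correlations estimated from $k$ block maxima. Their main theorem \citep[Section 3.3]{BDLT} states that, under algebraic $\varphi$-mixing, ECO finds the true partition of the $d$ variables with high probability, provided the correlations within groups exceed a bias term plus a multiple of $\sqrt{\ln(d)/k}$.

The difficulty is that the estimator is built from ranks, each of which depends on the whole sample. \citet{BDLT} bound the effect of ranking by the Kolmogorov distance between the empirical and true margins. They bound the mean of that distance by dyadic chaining and a maximal inequality of \citet[Lemma 7.1]{Rio}. They bound its fluctuations by a McDiarmid-type inequality for $\varphi$-mixing sequences \citep{MR}. A third result, the Hoeffding-type inequality of \citet[Corollary 2.1]{Rio}, treats the estimator with known margins. We know of no other proof of the theorem. The closest later result is a Bernstein-type bound for the extremal correlation in \citet{Boulin}, which assumes exponentially decaying strong mixing coefficients.

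Our proof starts from the fact that a pairwise madogram is affected only by the \emph{average} error of the ranks. Lemma \ref{lem:ranks} bounds this average by three times the $L^1$ distance between the empirical and true margins. An integral, unlike a supremum, can be taken out of an exponential moment by Jensen's inequality. Chaining, the maximal inequality and the bounded differences inequality all become unnecessary. What remains is an exponential bound for a single sample mean, which we prove directly (Lemma \ref{lem:mean}). The only concentration result we quote is Hoeffding's lemma for one bounded random variable.

Several ingredients are known. Lemma \ref{lem:mean} is a version of Rio's inequality, proved by the classical martingale method of \citet{Gordin} and \citet{Azuma}; see also \citet{DP}. The $L^1$ distance above is a Wasserstein distance. Bounding its moments by integrating pointwise bounds is a familiar device \citep{BL,DM17}, and \citet{DM07} give deviation inequalities for $L^p$ norms of dependent empirical processes. The passage from entrywise accuracy to exact recovery follows \citet{Bunea} and \citet{BDLT}. Our contribution is the reduction of the rank error to the $L^1$ distance, valid with ties, and the short proof that results.

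\paragraph{Notations} We write $[d]=\{1,\dots,d\}$, with $d\ge2$, and $x^+=\max(x,0)$. Vectors are set in bold, and a superscript $(B)$ selects the coordinates, or the margin, indexed by $B\subseteq[d]$. The length of an interval $I$ is $|I|$, and $F(x-)$ is the left limit of $F$ at $x$.

\paragraph{Structure of the paper} Section \ref{sec:model} recalls the model. Section \ref{sec:estimation} states the concentration inequality and the recovery theorem, and Section \ref{sec:example} discusses an example. Appendix \ref{app:mixing} defines the mixing coefficients, and Appendix \ref{app:proofs} contains the whole proof. Appendix \ref{app:additional}, which the theorem does not use, treats the $d$-variate madogram.

\section{The clustering model}\label{sec:model}

\subsection{Background on block maxima}

Let $(\Z_t,t\in\mathbb Z)$ be a strictly stationary process in $\mathbb R^d$ with continuous margins. For a block length $m\ge1$, set
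\[
M_i^{(j)}=\max_{(i-1)m<t\le im}Z_t^{(j)},\qquad U_i^{(j)}=F_m^{(j)}\big(M_i^{(j)}\big),
\]
where $F_m^{(j)}$ is the distribution function of $M_1^{(j)}$. This function is continuous, so each $U_i^{(j)}$ is uniform on $[0,1]$. The distribution function of $\U_i=(U_i^{(1)},\dots,U_i^{(d)})$ is the copula $C_m$ of the block maxima. We measure serial dependence by
\[
\Gamma=1+2\sum_{r\ge1}\varphi(r),
\]
where $\varphi(r)$ are the $\varphi$-mixing coefficients of the process (see Appendix \ref{app:mixing}).

\subsection{AI-block models and their extremal correlations}

\begin{definition}[\citealp{BDLT}]
The process follows an AI-block model with partition $O=\{O_1,\dots,O_G\}$ of $[d]$ if it lies in the max-domain of attraction of an extreme value distribution whose copula $C_\infty$ satisfies $C_\infty(\mathbf u)=\prod_{g}C_\infty^{(O_g)}(\mathbf u^{(O_g)})$.
\end{definition}

Suppose that $C_\infty$ factorizes along both $O$ and $O'$. Setting the coordinates outside $O_g$ to $1$ in the second factorization shows that $C_\infty^{(O_g)}$ factorizes along the sets $O_g\cap O'_{g'}$. Hence $C_\infty$ factorizes along the common refinement of $O$ and $O'$, and there is a unique finest admissible partition $\bar O$. Its elements are the \emph{clusters}, and we write $a\sim b$ when $a$ and $b$ lie in the same one.

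For $a\ne b$, the extremal correlation $\chi(a,b)\in[0,1]$ is defined by $C_\infty^{(\{a,b\})}(u,u)=u^{2-\chi(a,b)}$. Independence gives $\chi(a,b)=0$ when $a\not\sim b$. The separation of the model is
\[
\MECO=\min\{\chi(a,b): a\sim b,\ a\ne b\},\qquad\min\emptyset=+\infty .
\]

\section{Consistent estimation of separated clusters}\label{sec:estimation}

\subsection{Pairwise tail coefficients}

We observe $\Z_1,\dots,\Z_n$, which provide $k=\lfloor n/m\rfloor\ge1$ blocks. The scaled ranks are
\[
\hat U_i^{(j)}=\frac1k\sum_{l=1}^k\one\big\{M_l^{(j)}\le M_i^{(j)}\big\}.
\]
The madogram \citep{CNP} of a pair and its estimator are
\[
\nu_m(a,b)=\frac12\,\E\big|U_1^{(a)}-U_1^{(b)}\big|,\qquad
\hat\nu(a,b)=\frac1{2k}\sum_{i=1}^k\big|\hat U_i^{(a)}-\hat U_i^{(b)}\big|.
\]
Both lie in $[0,1/2)$. The pre-asymptotic and empirical extremal correlations are $\chi_m=h(\nu_m)$ and $\hat\chi=h(\hat\nu)$, where
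\[
h(x)=2-\frac{1/2+x}{1/2-x}=3-\frac1{1/2-x}.
\]
In particular $\hat\chi(a,b)\le1=\hat\chi(a,a)$. The bias is $d_m=\max_{a\ne b}|\chi_m(a,b)-\chi(a,b)|$.

\begin{proposition}\label{prop:pair}
If $\Gamma<\infty$, then for all $a\ne b$ and $\varepsilon>0$,
\[
\P\Big\{|\hat\nu(a,b)-\nu_m(a,b)|\ge\tfrac72\,\varepsilon\Big\}\le2\exp\big(-2k\varepsilon^2/\Gamma^2\big).
\]
\end{proposition}

\subsection{Inference with the ECO algorithm}

\begin{eco}[\citealp{BDLT}]
Fix a threshold $\tau$ and start from $S=[d]$. While $S\neq\emptyset$, form a group as follows and remove it from $S$.
\begin{enumerate}
\item[(i)] If $|S|=1$, the group is $S$. Otherwise let $(a,b)$ maximize $\hat\chi$ over pairs in $S$.
\item[(ii)] If $\hat\chi(a,b)\le\tau$, the group is $\{a\}$.
\item[(iii)] If $\hat\chi(a,b)>\tau$, the group is $\{s\in S:\min(\hat\chi(a,s),\hat\chi(b,s))\ge\tau\}$.
\end{enumerate}
The output $\hat O$ is the collection of these groups.
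\end{eco}

Our proof applies to any choice of maximizer, whether or not $a=b$ is allowed.

\subsection{Recovery in growing dimensions}

\begin{theorem}\label{thm:main}
Let $(\Z_t,t\in\mathbb Z)$ follow an AI-block model, with $\Gamma<\infty$. Let $\gamma>0$ and
\[
\kappa=d_m+32\,\Gamma\sqrt{\frac{(1+\gamma)\ln d}{k}}.
\]
If $\tau\ge\kappa$, $\eta\ge\kappa+\tau$ and $\MECO>\eta$, then the output of Algorithm (ECO) satisfies
\[
\P\{\hat O=\bar O\}\ge1-d^{-2\gamma}.
\]
\end{theorem}

The theorem of \citet{BDLT} assumes $\varphi(r)\le\lambda r^{-\zeta}$ with $\lambda>0$ and $\zeta>1$. It has $\kappa$ replaced by
\[
d_m+C_1k^{-1/2}+C_2k^{-1}+C_3\sqrt{(1+\gamma)\ln(d)/k},
\]
for some constants depending only on $\lambda$ and $\zeta$, and success probability at least $1-2(1+\sqrt e)d^{-2\gamma}$. Under that assumption $\Gamma\le1+2\lambda\zeta/(\zeta-1)$. Theorem \ref{thm:main} therefore gives the original statement in full, with
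\[
C_1=C_2=0,\qquad C_3=32\Big(1+\frac{2\lambda\zeta}{\zeta-1}\Big).
\]
Their Condition $\mathcal B$, pairwise dependence within clusters, is already implied by $\MECO>\eta$.

\section{Discussion of ties for a persistent process}\label{sec:example}

Continuous margins do not rule out ties between block maxima. Consider the stationary repetition process of \citet{BS}, which is also the main example in \citet{BDLT}. At each time, independently of the past, $\Z_t$ is a fresh draw from a fixed law with probability $p\in(0,1]$, and equals $\Z_{t-1}$ otherwise. With probability $(1-p)^{2m-1}$ there is no fresh draw at times $2,\dots,2m$, and the first two block maxima then coincide. This is why Lemma \ref{lem:ranks} allows arbitrary ties.

If a fresh draw occurs at one of the times $1,\dots,r$, then $(\Z_t,t\ge r)$ is determined by the randomness after time $0$. Hence $\varphi(r)\le(1-p)^r$, and Theorem \ref{thm:main} applies with $\Gamma\le(2-p)/p$ whenever the process follows an AI-block model.

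\section{Conclusions}

Exact recovery in AI-block models requires no uniform bound on an empirical process. A deterministic inequality for ranks and an exponential bound for one sample mean suffice. We have not tried to optimize the constant $32$, and the minimax question raised by \citet{BDLT} is not addressed here.

\begin{thebibliography}{99}\small

\bibitem[Azuma(1967)]{Azuma}
Azuma, K. (1967). Weighted sums of certain dependent random variables. \emph{T\^ohoku Math. J.} 19, 357--367.

\bibitem[Bobkov and Ledoux(2019)]{BL}
Bobkov, S. and Ledoux, M. (2019). One-dimensional empirical measures, order statistics, and Kantorovich transport distances. \emph{Mem. Amer. Math. Soc.} 261.

\bibitem[Boulin(2024)]{Boulin}
Boulin, A. (2024). Estimating max-stable random vectors with discrete spectral measure using model-based clustering. arXiv:2402.01609.

\bibitem[Boulin et~al.(2023)]{BDLT}
Boulin, A., Di Bernardino, E., Lalo\"e, T. and Toulemonde, G. (2023). High-dimensional variable clustering based on maxima of a weakly dependent random process. arXiv:2302.00934.

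\bibitem[B\"ucher and Segers(2014)]{BS}
B\"ucher, A. and Segers, J. (2014). Extreme value copula estimation based on block maxima of a multivariate stationary time series. \emph{Extremes} 17, 495--528.

\bibitem[Bunea et~al.(2020)]{Bunea}
Bunea, F., Giraud, C., Luo, X., Royer, M. and Verzelen, N. (2020). Model assisted variable clustering: minimax-optimal recovery and algorithms. \emph{Ann. Statist.} 48, 111--137.

\bibitem[Cooley et~al.(2006)]{CNP}
Cooley, D., Naveau, P. and Poncet, P. (2006). Variograms for spatial max-stable random fields. In \emph{Dependence in Probability and Statistics}, 373--390. Springer.

\bibitem[Dedecker and Merlev\`ede(2007)]{DM07}
Dedecker, J. and Merlev\`ede, F. (2007). The empirical distribution function for dependent variables: asymptotic and nonasymptotic results in $\mathbb L^p$. \emph{ESAIM Probab. Stat.} 11, 102--114.

\bibitem[Dedecker and Merlev\`ede(2015)]{DM17}
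Dedecker, J. and Merlev\`ede, F. (2015). Behavior of the Wasserstein distance between the empirical and the marginal distributions of stationary $\alpha$-dependent sequences. arXiv:1503.00113.

\bibitem[Dedecker and Prieur(2005)]{DP}
Dedecker, J. and Prieur, C. (2005). New dependence coefficients. Examples and applications to statistics. \emph{Probab. Theory Related Fields} 132, 203--236.

\bibitem[Gordin(1969)]{Gordin}
Gordin, M.~I. (1969). The central limit theorem for stationary processes. \emph{Dokl. Akad. Nauk SSSR} 188, 739--741.

\bibitem[Hoeffding(1963)]{Hoeffding}
Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.

\bibitem[Mohri and Rostamizadeh(2010)]{MR}
Mohri, M. and Rostamizadeh, A. (2010). Stability bounds for stationary $\varphi$-mixing and $\beta$-mixing processes. \emph{J. Mach. Learn. Res.} 11, 789--814.

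\bibitem[Rio(2017)]{Rio}
Rio, E. (2017). \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer.

\end{thebibliography}

\appendix

\section{Mixing coefficients}\label{app:mixing}

The coefficient $\varphi(r)$ is the supremum of $|\P(B\mid A)-\P(B)|$ over $t_0\in\mathbb Z$, events $A\in\sigma(\Z_t,t\le t_0)$ of positive probability, and events $B\in\sigma(\Z_t,t\ge t_0+r)$. Let $Y\in[0,1]$ be measurable with respect to the second $\sigma$-field, and let $\HH$ be contained in the first. Integrating over $B=\{Y>y\}$, $y\in[0,1]$, gives $|\E[Y\mid A]-\E Y|\le\varphi(r)$ for every $A\in\HH$ of positive probability. Thus
\begin{equation}\label{eq:mixing}
\big|\E[Y\mid\HH]-\E Y\big|\le\varphi(r)\quad\text{almost surely.}
\end{equation}

\section{Proofs of the main results}\label{app:proofs}

The first lemma is deterministic.

\begin{lemma}\label{lem:ranks}
Let $x_1,\dots,x_k\in[0,1]$ have empirical distribution function $F$, and let $F(x_i-)\le r_i\le F(x_i)$ for each $i$. Then
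\[
\frac1k\sum_{i=1}^k|r_i-x_i|\le3\int_0^1|F(u)-u|\,du .
\]
\end{lemma}

\begin{proof}
Let $I_i=(F(x_i-),F(x_i)]$, with midpoint $c_i$, and let $A_i$ be the mean of $|v-x_i|$ over $v\in I_i$. Jensen's inequality gives $A_i\ge|c_i-x_i|$. Also $A_i\ge|I_i|/4$, because the mean distance from a point to the points of an interval is smallest at the midpoint. Therefore
\begin{equation}\label{eq:3A}
|r_i-x_i|\le|I_i|/2+|c_i-x_i|\le3A_i .
\end{equation}
The distinct intervals among the $I_i$ partition $(0,1]$, and each such interval $I$ occurs for exactly $k|I|$ indices. The quantile function $Q$ of $F$ equals $x_i$ on $I_i$. Hence
\[
\frac1k\sum_{i=1}^kA_i=\int_0^1|Q(v)-v|\,dv=\int_0^1|F(u)-u|\,du .
\]
The last two integrals agree because each is the area between the graph of $F$ and the diagonal. Explicitly, integrate $|\one\{Q(v)\le u\}-\one\{v\le u\}|$ over $[0,1]^2$ in both orders, using $Q(v)\le u\iff v\le F(u)$.
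\end{proof}

The second lemma is the only place where mixing is used. For a Borel function $f:[0,1]^d\to[0,1]$, write
\[
D(f)=\frac1k\sum_{i=1}^kf(\U_i)-\E f(\U_1).
\]
We recall Hoeffding's lemma \citep{Hoeffding} in conditional form: if $W$ takes values in a fixed interval of length $L$, then $\E[e^{s(W-\E[W\mid\HH])}\mid\HH]\le e^{s^2L^2/8}$ for every real $s$ and every $\sigma$-field $\HH$.

\begin{lemma}\label{lem:mean}
For every such $f$ and every $s>0$, we have $\E\,e^{s|D(f)|}\le2\exp\{s^2\Gamma^2/(8k)\}$.
\end{lemma}

\begin{proof}
Let $\HH_i=\sigma(\Z_1,\dots,\Z_{im})$, with $\HH_0$ trivial, and put
\[
Y_i=f(\U_i)-\E f(\U_1),\qquad W_i=Y_i+\sum_{l=i+1}^k\E[Y_l\mid\HH_i].
\]
For $l>i$, block $l$ starts at least $l-i$ steps after block $i$ ends, so $|\E[Y_l\mid\HH_i]|\le\varphi(l-i)$ by \eqref{eq:mixing}. Thus $W_i$ is $\HH_i$-measurable and lies in a fixed interval of length $\Gamma$. With $W_{k+1}=0$, we have $Y_i=W_i-\E[W_{i+1}\mid\HH_i]$ and $\E W_1=0$. Summing over $i$ gives
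\[
kD(f)=\sum_{i=1}^k\big(W_i-\E[W_i\mid\HH_{i-1}]\big).
\]
Apply Hoeffding's lemma with parameter $\pm s/k$ for $i=k,\dots,1$ in turn. This gives $\E\,e^{\pm sD(f)}\le\exp\{s^2\Gamma^2/(8k)\}$. Add the two bounds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
Put $f(\mathbf x)=|x^{(a)}-x^{(b)}|$ and $g_{j,u}(\mathbf x)=\one\{x^{(j)}\le u\}$. Since $F_m^{(j)}$ is nondecreasing,
\[
U_l^{(j)}<U_i^{(j)}\ \Longrightarrow\ M_l^{(j)}\le M_i^{(j)}\ \Longrightarrow\ U_l^{(j)}\le U_i^{(j)}.
\]
So Lemma \ref{lem:ranks} applies to $x_i=U_i^{(j)}$ and $r_i=\hat U_i^{(j)}$, for which $F(u)-u=D(g_{j,u})$. By the triangle inequality and that lemma,
\begin{align*}
2|\hat\nu(a,b)-\nu_m(a,b)|
&\le|D(f)|+\sum_{j\in\{a,b\}}\frac1k\sum_{i=1}^k\big|\hat U_i^{(j)}-U_i^{(j)}\big|\\
&\le|D(f)|+3\int_0^1|D(g_{a,u})|\,du+3\int_0^1|D(g_{b,u})|\,du=:7T .
\end{align*}
The weights $1/7$, $3/7$, $3/7$ add up to one, so $T$ is an average of variables of the form $|D(\cdot)|$ with nonrandom weights. By Jensen's inequality, $e^{sT}$ is at most the same average of the variables $e^{s|D(\cdot)|}$. Fubini's theorem and Lemma \ref{lem:mean} give $\E\,e^{sT}\le2\exp\{s^2\Gamma^2/(8k)\}$. Markov's inequality with $s=4k\varepsilon/\Gamma^2$ yields $\P\{T\ge\varepsilon\}\le2\exp(-2k\varepsilon^2/\Gamma^2)$.
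\end{proof}

The theorem now follows from a union bound. Since $\hat\nu$ can exceed $1/6$, the zero of $h$, we work with positive parts. \citet{Boulin} builds the same truncation into the estimator; here it appears only in the proof.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\varepsilon=\Gamma\sqrt{(1+\gamma)\ln(d)/k}$. By Proposition \ref{prop:pair}, outside an event of probability at most $\binom d2\,2d^{-2(1+\gamma)}\le d^{-2\gamma}$, we have $|\hat\nu(a,b)-\nu_m(a,b)|<7\varepsilon/2$ for all $a\ne b$. Assume that this holds.

The function $h^+$ is $9$-Lipschitz on $[0,1/2)$, because $|h'|\le9$ on $[0,1/6]$ and $h^+=0$ from $1/6$ on. Also $|\chi_m^+-\chi|\le d_m$, because $\chi\ge0$. Hence, for $a\ne b$,
\[
|\hat\chi(a,b)^+-\chi(a,b)|\le9\cdot\tfrac72\,\varepsilon+d_m<\kappa .
\]
If $a\not\sim b$, then $\chi(a,b)=0$ and so $\hat\chi(a,b)<\kappa\le\tau$. If $a\sim b$, then $\hat\chi(a,b)^+>\eta-\kappa\ge\tau>0$. Thus, for $a\ne b$,
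\begin{equation}\label{eq:sep}
\hat\chi(a,b)>\tau\ \text{ if }a\sim b,\qquad\hat\chi(a,b)<\tau\ \text{ if }a\not\sim b.
\end{equation}

Suppose that $S$ is a union of clusters, as it is at the start. We check that the next group is a cluster. This is clear in case (i). In case (ii), \eqref{eq:sep} shows that no two distinct elements of $S$ share a cluster, so $\{a\}$ is a cluster. In case (iii) we have $\tau<1$, so \eqref{eq:sep} also holds for equal indices. Then $a\sim b$, and the group is $\{s\in S:s\sim a\}$, the cluster of $a$. By induction, $\hat O=\bar O$.
\end{proof}

\section{An additional result}\label{app:additional}

\citet[Section 3.1]{BDLT} state their concentration inequality for the $d$-variate madogram, although the recovery theorem needs only pairs. The same method gives that inequality too. Let $f(\mathbf x)=\max_jx^{(j)}-d^{-1}\sum_jx^{(j)}$, and set $\nu_m^{[d]}=\E f(\U_1)$ and $\hat\nu^{[d]}=k^{-1}\sum_if(\hat{\U}_i)$.

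\begin{proposition}\label{prop:multi}
If $\Gamma<\infty$, then $\P\{|\hat\nu^{[d]}-\nu_m^{[d]}|\ge7\varepsilon\}\le2d\exp(-2k\varepsilon^2/\Gamma^2)$ for all $\varepsilon>0$.
\end{proposition}

\begin{proof}
Fix $s>0$. In the setting of Lemma \ref{lem:ranks}, inequality \eqref{eq:3A} and Jensen's inequality on each $I_i$ give
\[
\frac1k\sum_{i=1}^ke^{s|r_i-x_i|/3}\le\int_0^1e^{s|v-Q(v)|}\,dv=\int_0^1e^{s|F(u)-u|}\,du .
\]
To see the equality, let $\Psi$ be a primitive of $y\mapsto e^{s|y|}$. The function $u\mapsto\Psi(F(u)-u)$ equals $\Psi(0)$ at $0-$ and at $1$. Its jump at $x_i$ is $\int_{I_i}e^{s|v-x_i|}dv$, and its derivative between jumps is $-e^{s|F(u)-u|}$. The total rise equals the total fall, which is the claim.

Let $R=k^{-1}\sum_i\max_j|\hat U_i^{(j)}-U_i^{(j)}|$. Using convexity, and then bounding the maximum over $j$ by a sum, we get
\[
e^{sR/3}\le\sum_{j=1}^d\int_0^1e^{s|D(g_{j,u})|}\,du .
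\]
Moreover $|\hat\nu^{[d]}-\nu_m^{[d]}|\le|D(f)|+2R=7T$, where $T=\frac17|D(f)|+\frac67\cdot\frac R3$. Convexity and Lemma \ref{lem:mean} give $\E\,e^{sT}\le2d\exp\{s^2\Gamma^2/(8k)\}$. Apply Markov's inequality with $s=4k\varepsilon/\Gamma^2$.
\end{proof}

Since $\min(1,y)\le\sqrt y$ and $\sqrt{2d}\le d$, it follows that
\[
\P\big\{|\hat\nu^{[d]}-\nu_m^{[d]}|\ge\varepsilon\big\}\le d\exp\big\{-k\varepsilon^2/(49\,\Gamma^2)\big\},
\]
which implies the concentration inequality of \citet{BDLT}.

\end{document}
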